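\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title[Entropy for beta ensembles without genericity]{The Shannon--McMillan--Breiman theorem for beta ensembles without genericity assumptions}
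\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the asymptotic equipartition property for beta ensembles with an arbitrary continuous confining potential. The limit is the differential entropy of the equilibrium measure, possibly $-\infty$, plus an explicit function of $\beta$. We also prove the Central Limit Theorem for the logarithm of the density for every confining potential of class $C^k$ with $k>2$. Neither result assumes anything about the equilibrium measure.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and write $b=\beta/2$. The beta ensemble with potential $V$ is the law of $N$ real points with density
\begin{equation}\label{P}
P_N^\beta(\bar\lambda)=\frac{e^{-bH_N(\bar\lambda)}}{Z_N(\beta)},\qquad
H_N(\bar\lambda)=N\sum_{i}V(\lambda_i)-\sum_{i\ne j}\log|\lambda_i-\lambda_j|.
\end{equation}
We always assume that $V:\R\to\R$ is continuous and that, for some $\varepsilon_0>0$,
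\begin{equation}\label{growth}
V(x)\ge 2(1+\varepsilon_0)\log(1+|x|)\quad\text{for large }|x|.
\end{equation}
Then $Z_N(\beta)$ is finite for large $N$. Our subject is the random variable $\log P_N^\beta(\bar\lambda)$, where $\bar\lambda$ is sampled from $P_N^\beta$.

We use the following facts from potential theory \cite[Chapter I]{ST}. Among probability measures, the functional $\iint\log|x-y|\,d\mu\,d\mu-\int V d\mu$ has a unique maximizer $\mu$, the equilibrium measure. We denote the maximum by $\cE$. The support of $\mu$ is compact, and $U(z)=\int\log|z-y|\,d\mu(y)$ is continuous on $\C$. For a suitable constant $l$, the function $\zeta=V-2U+l$ is nonnegative on $\R$ and vanishes on $\supp\mu$. By \eqref{growth}, $\zeta(x)\ge2\varepsilon_0\log(1+|x|)-C$. With $\nu=\sum_i\delta_{\lambda_i}-N\mu$ we have
\begin{equation}\label{split}
H_N+N^2\cE=N\sum_i\zeta(\lambda_i)+F_N,\qquad F_N=-\iint_{x\ne y}\log|x-y|\,d\nu(x)\,d\nu(y).
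\end{equation}

Our reference model is the circular beta ensemble $\PP_n^\circ$. It is the law on $[0,1]^n$ with density $e^{-bH_n^\circ}/Z_n^\circ$, where
\begin{equation}\label{circ}
H_n^\circ(u)=-\sum_{i\ne j}\log|e^{2\pi iu_i}-e^{2\pi iu_j}|,\qquad Z_n^\circ=\frac{\Gamma(1+bn)}{\Gamma(1+b)^n};
\end{equation}
see \cite{KN}. Put $c(b)=b\log(2\pi b)-b+1-\log\Gamma(1+b)$. By Stirling's formula,
\begin{equation}\label{stirling}
\log\big((2\pi)^{bn}Z_n^\circ/n!\big)=(b-1)n\log n+nc(b)+O(\log(n+2)).
\end{equation}
By \cite[Corollary 1.3]{CMN} there is a constant $C_\beta$ such that the rotation invariant event
\begin{equation}\label{An}
\mathcal A_n=\big\{\,\big|\#\{i:u_i\in J\}-n|J|\big|\le C_\beta\log(n+1)\text{ for all arcs }J\subset\R/\mathbb Z\,\big\}
\end{equation}
has $\PP_n^\circ(\mathcal A_n)\ge1/2$ for all $n$.

For quadratic $V$, a law of large numbers and a Central Limit Theorem for the energy are due to Popescu \cite{Po}. Bufetov, Mkrtchyan, Shcherbina and Soshnikov \cite{BMSS} proved that $-N^{-1}\log P_N^\beta$ converges almost surely, with Gaussian fluctuations, when $V$ is real analytic and generic. Generic means that the density of $\mu$ is positive inside the support and has square root edges, and that $\zeta>0$ off the support. Their proof rests on expansions of $\log Z_N$ up to $o(1)$ \cite{Sh,BG1,BG2}. Lebl\'e and Serfaty \cite{LS} obtained the expansion up to $o(N)$ without analyticity, under regularity assumptions on the density of $\mu$ and on the boundary of its support. That precision yields the law of large numbers but not the Central Limit Theorem. Dal Borgo, Hovhannisyan and Rouault \cite{DHR} deduced from it a large deviation principle for $N^{-1}\log P_N^\beta$, and they refined the Central Limit Theorem for the Hermite, Laguerre and circular ensembles. For critical potentials, Gaussian fluctuations of a restricted class of linear statistics were proved in \cite{BLS}. We know of no earlier Central Limit Theorem for the log-density in the critical case.

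In this paper we remove analyticity and all assumptions on $\mu$ from both theorems of \cite{BMSS}. An expansion of $\log Z_N$ up to $o(1)$ is not available in this generality, so the Central Limit Theorem needs a different proof. We cover almost all of the mass of $\mu$ by intervals on which its density is well behaved. Given the particles outside such an interval, those inside form a perturbed circular ensemble. An integration by parts in the Verblunsky coefficients shows that the perturbation hardly changes the law of the circular energy.

Several ingredients have earlier sources. Our rigidity estimate uses weighted Lagrange polynomials, as Ameur and Romero \cite{AR} do for the planar gas, and it passes from bounds on a polynomial to discrepancy bounds in the manner of Blatt \cite{Bl} and Totik \cite{To}. Sharper rigidity for regular potentials is proved in \cite{BMP}. The Verblunsky model and its Pr\"ufer phases come from \cite{KN,KS}. Stein's method was applied to linear statistics of beta ensembles in \cite{LLW}. In the proof of the equipartition property, the reduction to microscopic boxes follows the general plan of \cite{LS}, and the expression of the energy through discrepancies is close to \cite{Le}.

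\section{Main results}

\subsection{Asymptotic equipartition property}
Set $\Ent(\mu)=-\int\rho\log\rho\,dx$ if $\mu$ has a density $\rho$, and $\Ent(\mu)=-\infty$ otherwise. Since the support is compact, $\Ent(\mu)<+\infty$. With $\psi=\Gamma'/\Gamma$, define
\[
E_\beta(V)=\Ent(\mu)-\log\Gamma(1+b)+b\psi(1+b)-b,\qquad f(b)=(1-b)\Ent(\mu)+c(b)-1 .
\]
When the entropy is finite, $E_\beta(V)=f(b)-bf'(b)$. Realize the ensembles \eqref{P} on one probability space, for example the product space, and let $X_N=-N^{-1}\log P_N^\beta(\bar\lambda)$.

\begin{theorem}[Asymptotic equipartition property]\label{AEP}
Let $V$ be continuous and satisfy \eqref{growth}, and let $\beta>0$. Then $X_N\to E_\beta(V)\in[-\infty,\infty)$ almost surely. If $\Ent(\mu)$ is finite, then
\begin{equation}\label{free}
\log Z_N(\beta)=bN^2\cE+bN\log N+Nf(b)+o(N).
\end{equation}
\end{theorem}

The proof also gives the following description of typical configurations.

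\begin{corollary}\label{typical}
If $\Ent(\mu)$ is finite and $\varepsilon>0$, then the set on which
$e^{-N(E_\beta(V)+\varepsilon)}<P_N^\beta<e^{-N(E_\beta(V)-\varepsilon)}$
has probability at least $1-e^{-cN}$ for some $c>0$ and all large $N$.
\end{corollary}

\begin{remark}
For generic analytic $V$, our constant is that of \cite{BMSS} with the normalization corrected as in \cite{DHR}. The large deviation principle of \cite{DHR} is derived from \eqref{free} alone. It therefore extends to every continuous $V$ with $\Ent(\mu)>-\infty$.
\end{remark}

\subsection{Central Limit Theorem}
For $2<k<3$ we write $V\in C^k$ if $V''$ is locally H\"older continuous with exponent $k-2$. In this case $\mu$ has a bounded density (Section \ref{s:rig}), so its entropy is finite.

\begin{theorem}[Central Limit Theorem]\label{CLT}
Let $V\in C^k$ for some $k\in(2,3)$, assume \eqref{growth}, and let $\beta>0$. Then
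\[
Y_N^\beta=N^{-1/2}\big(\log P_N^\beta(\bar\lambda)+NE_\beta(V)\big)
\]
converges in distribution to a centered Gaussian variable with variance
\[
\sigma_\beta^2=\frac\beta2-\frac{\beta^2}4\psi'\Big(1+\frac\beta2\Big).
\]
Moreover, the remainder in \eqref{free} is $O(N^{1/k}\log^CN)$.
\end{theorem}

\begin{remark}
The theorem applies to every real analytic potential satisfying \eqref{growth}. One example outside the generic class is $x^4/4-x^2$, whose equilibrium density $x^2\sqrt{4-x^2}/2\pi$ vanishes at the origin. Singular edges, zeros of $\zeta$ off the support, and supports with infinitely many components are allowed as well. We do not know whether the condition $k>2$ can be weakened.
\end{remark}

\section{Proof of Theorem \ref{CLT}}

Constants may depend on $V$, $k$ and $\beta$, and $N$ is large. We write $x\prec y$ or $x=O_\prec(y)$ for $|x|\le Cy\log^CN$. We set
\[
L=\log^3N,\qquad d=N^{-5},\qquad s(x)=N\mu((-\infty,x]).
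\]
Fix $A$ such that $\supp\mu\subset[-A+1,A-1]$ and $\zeta\ge1$ outside $[-A,A]$.

\subsection{Rigidity}\label{s:rig}
Let $G(z)=\int(z-t)^{-1}d\mu(t)$. Varying $\mu$ along the real and imaginary parts of the vector field $(z-t)^{-1}$ gives $G(z)^2=\int V'(t)(z-t)^{-1}d\mu(t)$ for $z\notin\R$. Hence $G(z)^2-V'(\Re z)G(z)$ is bounded for $|\Re z|\le A$, and so $G$ is bounded on $\C\setminus\R$. It follows that $\mu$ has a bounded density $\rho$ and that $U$ is Lipschitz on $\C$.

\begin{proposition}\label{rig}
The conditional density of $\lambda_i$ given the other particles is at most $CN$. There is an event $\Omega$ of probability at least $1-N^{-100}$ on which
\[
|\nu(J)|\le C\log^2N,\qquad N\zeta(\lambda_i)\le C\log N,\qquad|\lambda_i-\lambda_j|\ge N^{-104}
\]
for all intervals $J$ and all $i\ne j$. In particular, on $\Omega$ all particles lie in $[-A,A]$.
\end{proposition}

\begin{proof}
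Let $p_i(z)=\prod_{j\ne i}(z-\lambda_j)$ and $g_i=\log|p_i|-(N-1)U$. This function is subharmonic off $\supp\mu$, including at infinity. So it attains its maximum $\gamma_i$ at some $t_0\in\supp\mu$. As $U$ is Lipschitz, $|p_i(z)|\le C|p_i(t_0)|$ for $|z-t_0|\le1/N$. By Cauchy's estimate, $|p_i(t)|\ge|p_i(t_0)|/2$ for $|t-t_0|\le c/N$, and for such real $t$ we also have $N\zeta(t)\le C$.

The conditional density of $\lambda_i$ is proportional to $\exp\beta(g_i-U-N\zeta/2)$. By the above it is at most $CNe^{-\beta\Theta_i}$, where
\[
\Theta_i=\gamma_i-g_i+N\zeta/2\ge N\zeta/2\ge0 .
\]
This proves the first claim, and also
\[
\PP(\Theta_i(\lambda_i)>x)\le CNe^{-bx}\int e^{-bN\zeta/2}dt\le CNe^{-bx}.
\]
Let $\Omega$ be the event that all gaps are at least $N^{-104}$ and that $\Theta_i(\lambda_i)\le C\log N$ for all $i$. For large $C$ it has the required probability. It remains to bound $\nu(J)$ on $\Omega$.

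Let $g(z)=\int\log|z-x|\,d\nu(x)=g_i(z)+\log|z-\lambda_i|-U(z)$. Its maximum $\gamma$ is attained on $\supp\mu$, so $\gamma\le\gamma_i+C$. On the circle $|z-\lambda_i|=N^{-105}$ we have $g_i(z)\ge g_i(\lambda_i)-C$, and therefore $g(z)\ge\gamma-C\log N$. Outside the discs bounded by these circles $g$ is superharmonic, so the same lower bound holds there. Since $g(\infty)=0$, we conclude that $|g|\le C\log N$ outside the discs. By harmonicity,
\begin{equation}\label{grad}
|\nabla g(t+iy)|\le Cy^{-1}\log N\qquad(y\ge2/N).
\end{equation}

The bound on $\partial_yg$ at $y=2/N$ shows that $|\nu|(J)\le C\log N$ if $|J|\le2/N$. Let $\cN(t)=\nu((-\infty,t])$ and $\cN_y(t)=\pi^{-1}\int\arctan((t-x)/y)\,d\nu(x)$. For $|t|\le A$ and $y=2/N$ we get
\[
|\cN(t)-\cN_y(t)|\le C\int\frac{y\,d|\nu|(x)}{y+|t-x|}\le C\log^2N .
\]
Finally, $\partial_y\cN_y(t)=-\pi^{-1}\partial_tg(t+iy)$ and $|\cN_N(t)|\le C$. Integrating \eqref{grad} over $2/N\le y\le N$ gives $|\cN(t)|\le C\log^2N$.
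\end{proof}

\subsection{Regular intervals}
Call an interval $I$ of length $\ell$ \emph{regular} if $\rho>0$ on $I$ and
\[
\sup_I\rho\le2\inf_I\rho,\qquad \ell\sup_I|\rho'|+\ell^{k-1}[\rho']_{k-2,I}\le C_0\inf_I\rho .
\]
Here $[\,\cdot\,]_{k-2,I}$ is the H\"older seminorm and $C_0$ is a large fixed constant. Subintervals of a regular interval are regular.

\begin{lemma}\label{cover}
For every integer $D\ge2$ there are at most $CD\log D$ non-overlapping regular intervals whose union has $\mu$-measure at least $1-CD^{1-k}\log D$.
\end{lemma}

\begin{proof}
\emph{A polynomial potential.} Apply Jackson's theorem on simultaneous approximation to $V(2A\cos\theta)$. This gives a polynomial $p$ of degree at most $D$ such that, on $[-A,A]$,
\[
|(V-p)^{(j)}|\le CD^{j-k}\quad(j=0,1,2),\qquad[(V-p)'']_{k-2}\le C .
\]
Let $\mu_D$ be the equilibrium measure of $p$ on $[-A,A]$, and define $U_D,l_D,G_D$ accordingly. Variation along $(A^2-t^2)/(z-t)$ shows that $R=(G_D-p'/2)^2$ has the form $R_0(z)/(z^2-A^2)$, where $R_0\not\equiv0$ is a real polynomial of degree at most $2D$. Thus $\mu_D$ has density $\rho_D=\pi^{-1}\sqrt{\max(-R,0)}$ on $(-A,A)$; compare \cite{DKM}.

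Let $v=U-U_D$, and let $\|V-p\|$ be the supremum norm on $[-A,A]$. The maximum of $v$ on $\C$ is attained on $\supp\mu_D$, where $2v\le l-l_D+\|V-p\|$. The minimum is attained on $\supp\mu$, where $2v\ge l-l_D-\|V-p\|$. Since $v(\infty)=0$, both $|v|$ and $|l-l_D|$ are at most $\|V-p\|$.

\emph{The partition.} Let $z_j$ run over $\pm A$ and the complex zeros of $R_0$, with multiplicity, and put
\[
\omega(x)=D+\sum_j\frac1{\max(|x-z_j|,D^{-k})}.
\]
Then $\int_{-A}^A\omega\le CD\log D$, and $1/\omega$ is $1$-Lipschitz because $|\omega'|\le\omega^2$. For a small constant $c$, cut $[-A,A]$ into $O(D\log D)$ intervals $J$ with $c\le\int_J\omega\le2c$. If $\ell=|J|$, then $\ell\omega\le4c$ on the concentric interval $9J$. In particular $\ell\le1/D$. It suffices to show that each $J$ is regular or has $\mu(J)\le CD^{-k}$.

If $9J$ comes within $D^{-k}$ of some $z_j$, then $\ell\le D^{-k}$ and we are done. Otherwise $9J\subset(-A,A)$ and $\ell\sum_j|x-z_j|^{-1}\le4c$ on $9J$. Then either $\rho_D$ vanishes on $9J$, or it is positive there, varies by a factor at most $1.1$, and satisfies $\ell^j|\rho_D^{(j)}|\le C\rho_D$ for $j=1,2$.

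Put $m=\ell\inf_{9J}\rho_D$ and $\phi=(V-p+l-l_D)/2$. Choose $\epsilon=CD^{-k}$ so that it bounds $|v|$ on $\C$, and $|\phi|$, $\ell|\phi'|$, $\ell^2|\phi''|$, $\ell^k[\phi'']_{k-2}$ on $9J$. Let $C_1\ge2$ be a large constant. If $m\le C_1\epsilon$, test $\Delta v=2\pi(\mu-\mu_D)$ against a planar bump function at scale $\ell$. This gives $\mu(J)\le\mu_D(3J)+C\epsilon\le CD^{-k}$.

\emph{The case $m>C_1\epsilon$.} Now $v=\phi-\zeta/2$ on $9J$. For $x_0\in3J$ consider, on the square $|x-x_0|\le\ell$, $|y|\le\ell$, the function
\[
\tilde v(x+iy)=v(x+iy)-\phi(x)+\frac{2\epsilon(x-x_0)^2-3\epsilon y^2}{\ell^2}+\frac{\pi m|y|}\ell .
\]
It satisfies $\Delta\tilde v\le2\pi\mu$. It is nonnegative on $\supp\mu$, and also on the boundary of the square because $m\ge2\epsilon$. By the minimum principle, $-\zeta(x_0)/2=\tilde v(x_0)\ge0$. Hence $v=\phi$ on $3J$.

We apply the boundary Schauder estimate to the harmonic function $v$ in the upper half-plane. After rescaling $J$ to unit length, it bounds the $C^{1,k-2}$ norm of $\ell(\rho-\rho_D)=\pi^{-1}\ell\,\partial_yv(\cdot+i0)$ on $J$ by $C\epsilon$. So $J$ is regular if $C_1$ is large.
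\end{proof}

\begin{corollary}\label{family}
For each $N$ there is a family $\cI$ of non-overlapping regular intervals whose masses $M_I=N\mu(I)$ are at least $3$ and satisfy
\begin{equation}\label{masses}
\#\cI\le\sum_{I\in\cI}M_I^{1/3}\prec N^{1/k},\qquad N-\sum_{I\in\cI}M_I\prec N^{1/k}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{cover} with $D=2,4,8,\dots$, stopping at the first $D\ge N^{1/k}$. At each stage remove from the new intervals all those found earlier. Stage $D$ yields $O(D\log D)$ regular pieces of total $\mu$-measure $O(D^{1-k}\log D)$. By H\"older's inequality they contribute at most $CN^{1/3}D^{1-k/3}\log D$ to $\sum M_I^{1/3}$. Summing over $D$ gives the first bound, and the last stage gives the second. Finally discard the pieces with $M_I<3$.
\end{proof}

We may move each endpoint inward so that its value of $s$ changes by at most $1$. This keeps $M_I\ge1$ and \eqref{masses}. Everything below holds uniformly over such modified families. Since $\rho$ is bounded, $|I|\ge c/N$, and \eqref{masses} implies
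\begin{equation}\label{entleft}
N\Ent(\mu)=-N\sum_{I\in\cI}\int_I\rho\log\rho\,dx+O_\prec(N^{1/k}).
\end{equation}

\subsection{Splitting the energy}
For $I\in\cI$ let $T_I:I\to[0,1]$ be the increasing bijection with $T_I'=\rho/\mu(I)$, and let $Q_I$ be its inverse. Denote by $u_1,\dots,u_{n_I}$ the images of the particles in $I$. Set $\delta(u)=\min(u,1-u)$ and $\delta_I=\min_i\delta(u_i)$, with $\delta_I=1/2$ if $n_I=0$. Define $\nu_I=\sum_i\delta_{u_i}-M_I\,du$ and
\[
K(u,v)=\log\frac{|e^{2\pi iu}-e^{2\pi iv}|}{|Q_I(u)-Q_I(v)|},\qquad
\cR_I=\iint K\,d\nu_I\,d\nu_I,\qquad
\cS_I=\int_I\int_{\R\setminus I}\log|x-y|\,d\nu(y)\,d\nu(x).
\]
The uniform measure on the circle has zero potential there, and $K(u,u)=\log(2\pi/Q_I'(u))$. Therefore
\begin{equation}\label{block}
F_I:=-\iint_{I^2,\,x\ne y}\log|x-y|\,d\nu\,d\nu=H^\circ_{n_I}(u)-\sum_{\lambda_i\in I}\log(2\pi T_I'(\lambda_i))+\cR_I .
\end{equation}

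\begin{lemma}\label{errors}
Let $L'\ge1$, and suppose $|\nu(J)|\le L'$ for all intervals $J$ contained in $I$ or disjoint from $I$. Then
\[
|\partial_{u_i}\cR_I|+|\partial_{u_i}\cS_I|\le\frac{CL'}{\delta(u_i)},\qquad
\sum_{\lambda_i\in I}\log T_I'(\lambda_i)=N\int_I\log T_I'\,d\mu+O(L'\log N).
\]
If also all particles lie in $[-A,A]$, then $|\cR_I|+|\cS_I|\le CL'^2\log(N/\delta_I)$.
\end{lemma}

\begin{proof}
Integration by parts bounds the $\nu$-integral of a function over such an interval $J$ by $L'$ times the sum of its supremum and its total variation. This gives the statement about $\log T_I'$.

The function $Q_I/|I|$ is bounded in $C^{2,k-2}[0,1]$ up to an additive constant, and its derivative is bounded below. Hence
\[
K(u,v)=-\log|I|+\log(1-u+v)+\log(1+u-v)+K_0(u,v),
\]
where $K_0$ and $\nabla K_0$ are bounded and $|\partial_u\partial_vK_0|\le C|u-v|^{k-3}$. The last bound is integrable in $v$. So $\phi(u)=\int K(u,v)\,d\nu_I(v)$ satisfies
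\[
|\phi'(u)|\le CL'/\delta(u),\qquad|\phi(u)|\le CL'\log(N/\delta(u)).
\]
The function $\phi(u)=\int_{\R\setminus I}\log|Q_I(u)-y|\,d\nu(y)$ satisfies the first of these bounds, and also the second when the particles lie in $[-A,A]$. The derivative estimates follow.

It remains to bound $\int\phi\,d\nu_I$ in both cases. Integrate by parts on the set $\delta(u)\ge\min(\delta_I,N^{-2})$. The rest of $[0,1]$ contains no particles and contributes $O(L')$.
\end{proof}

Call a configuration \emph{admissible} if the following hold:
\begin{itemize}
\item it lies in $[-A,A]$, and $N\zeta(\lambda_i)\le L$ for all $i$;
\item $|\nu(J)|\le L$ for all intervals $J$, and $\delta_I\ge d$ for all $I\in\cI$;
\item each particle outside $\bigcup\cI$ is at distance at least $N^{-104}$ from all others.
\end{itemize}
The density bound in Proposition \ref{rig} gives
\begin{equation}\label{near}
\PP(\delta_I<2d)\le CN^{-3}.
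\end{equation}
So the configuration is admissible with probability tending to $1$.

\begin{lemma}\label{decomp}
For admissible configurations,
\[
H_N+N^2\cE=\sum_{I\in\cI}\Big(H^\circ_{n_I}-N\int_I\log(2\pi T_I')\,d\mu\Big)+O_\prec(N^{1/k}).
\]
\end{lemma}

\begin{proof}
Let $\Sigma=[-A,A]\setminus\bigcup\cI$. By \eqref{masses}, $|\nu|(\Sigma)\prec N^{1/k}$. As $\zeta=0$ on $\bigcup\cI$, the first term in \eqref{split} is $O_\prec(N^{1/k})$. Also
\[
F_N=\sum_{I}(F_I-\cS_I)-\int_\Sigma\int_{y\ne x}\log|x-y|\,d\nu(y)\,d\nu(x).
\]
Replacing $|x-y|$ by $\max(|x-y|,N^{-104})$ changes the last term by $O(1)$. The inner integral is then $O(L\log N)$, so this term is $O_\prec(N^{1/k})$. Now apply \eqref{block} and Lemma \ref{errors}.
\end{proof}

\subsection{The partition function}
We show that
\begin{equation}\label{free2}
\log Z_N(\beta)=bN^2\cE+bN\log N+Nf(b)+O_\prec(N^{1/k}).
\end{equation}
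At least half of $Z_N$ comes from admissible configurations. Fix the numbers $n_I=M_I+O(L)$. The choice of these numbers, and the positions of the $O_\prec(N^{1/k})$ remaining particles, cost a factor at most $\exp O_\prec(N^{1/k})$. In each $I$ change variables to $u$, and estimate the Jacobian by Lemma \ref{errors}. Lemma \ref{decomp} then bounds $\log Z_N-bN^2\cE$ from above by
\begin{equation}\label{mainZ}
\log N!+\sum_I\Big(\log\frac{(2\pi)^{bn_I}Z^\circ_{n_I}}{n_I!}+(b-1)N\int_I\log T_I'\,d\mu\Big)+O_\prec(N^{1/k}).
\end{equation}
By \eqref{stirling}, the summand equals $(b-1)(M_I\log N+N\int_I\rho\log\rho)+M_Ic(b)+O_\prec(1)$. With \eqref{masses} and \eqref{entleft}, this gives the upper bound in \eqref{free2}.

For the lower bound, move the endpoints so that $s$ is an integer at each of them. Integrate only over the following configurations. Each $I$ contains $M_I$ particles, with $u\in\mathcal A_{M_I}$ and $\delta_I\ge d$. These conditions have $\PP^\circ_{M_I}$-probability at least $1/3$. For each integer $1\le j\le N$ such that $(j-1,j)$ is not covered by $s(\bigcup\cI)$, one particle lies in
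\[
\{x\in\supp\mu:\ j-2/3<s(x)<j-1/3\}.
\]
This set has Lebesgue measure at least $c/N$, and the particle is at distance at least $c/N$ from all others. Such configurations are admissible. So \eqref{mainZ} with $n_I=M_I$ is also a lower bound, and \eqref{free2} follows.

\subsection{A vector field for the circular ensemble}
We recall the results of \cite[Theorem 1 and Section 4]{KN}. Let $u$ have law $\PP_n^\circ$, with $1\le n\le N$. Let $(w_1,\dots,w_n)$ be an independent Dirichlet vector with all parameters equal to $b$. The Verblunsky coefficients $\alpha_0,\dots,\alpha_{n-1}$ of $\sum_iw_i\delta_{e^{2\pi iu_i}}$ are independent and rotation invariant, and $|\alpha_{n-1}|=1$. The variables
\[
x_j=-b(n-j-1)\log(1-|\alpha_j|^2),\qquad0\le j\le n-2,
\]
are standard exponential. Moreover, the two expressions for the Toeplitz determinant give
\begin{equation}\label{toeplitz}
S:=\sum_{j=0}^{n-2}x_j=bH_n^\circ(u)+W,\qquad W=-b\sum_i\log w_i .
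\end{equation}

Put $\Lambda=\log^8N$ and $m=\lceil n^{2/3}\rceil$. Let $n'$ be the largest positive multiple of $m$ with $n'\le n-\Lambda^3m$, or $n'=0$ if there is none. Define
\[
S'=\sum_{j<n'}x_j,\qquad\cX=\sum_{j<n'}x_j\frac{\partial}{\partial x_j},
\]
where the arguments of all the $\alpha_j$ are held fixed.

\begin{lemma}\label{velocity}
We always have $\max_i|\cX u_i|\le C(1+S)$. Outside an event $\mathcal B$ with $\PP^\circ_n(\mathcal B)\le e^{-\Lambda/2}$,
\[
\max_i|\cX u_i|\le C/m,\qquad|S-S'-(n-1-n')|\prec n^{1/3}.
\]
\end{lemma}

\begin{proof}
The last bound is Bernstein's inequality for a sum of at most $(\Lambda^3+1)m$ exponential variables.

Let $\varphi_j$ be the orthonormal polynomials. For $z=e^{i\theta}$ put $r_j=|\varphi_j^*(z)|^2$ and $B_j=z\varphi_j(z)/\varphi_j^*(z)=e^{i\vartheta_j}$. The Szeg\H o recursion gives $r_0=1$, $\vartheta_0=\theta$, and
\[
r_{j+1}=r_j\frac{|1-\alpha_jB_j|^2}{1-|\alpha_j|^2},\qquad\vartheta_{j+1}=\vartheta_j+\theta-2\arg(1-\alpha_jB_j).
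\]
The points $\theta=2\pi u_i$ are the solutions of $\alpha_{n-1}B_{n-1}=1$. Differentiate the recursion at such a point, and use that $\bar\alpha_j\cX\alpha_j$ is real. With $\xi_j=\cX\alpha_j/(1-|\alpha_j|^2)$ we obtain
\[
r_{j+1}\cX\vartheta_{j+1}=r_j\cX\vartheta_j+r_{j+1}\cX\theta+2r_j\Im(\xi_jB_j).
\]
Since $\cX\vartheta_{n-1}=0$, summation gives
\begin{equation}\label{speed}
\cX\theta=-2\sum_{j<n'}r_j\Im(\xi_jB_j)\Big/\sum_{j<n}r_j .
\end{equation}
Write $t_j=x_j/(b(n-j-1))$. For $j<n'$ we have $|\xi_j|=t_j/(2\sqrt{1-e^{-t_j}})\le\sqrt{t_j(1+t_j)}$, and $\xi_j$ has the same argument as $\alpha_j$. This proves the first claim.

Except with probability $ne^{-\Lambda}$, all $x_j\le\Lambda$. Then $|\alpha_j|+|\xi_j|\le C/(\Lambda\sqrt m)$ for $j<n'$. Condition on moduli with this property. Split $[0,n')$ into windows $[j_0,j_0+m)$. In each window, run the recursion from an arbitrary value $\vartheta_{j_0}=\vartheta$.

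For fixed $(\theta,\vartheta)$, the terms $\log|1-\alpha_jB_j|^2$ and $(r_j/r_{j_0})\Im(\xi_jB_j)$ are martingale differences, by rotation invariance. The terms $-\log(1-|\alpha_j|^2)$ sum to $O(\Lambda^{-2})$ over the window. Apply Azuma's inequality to both martingales, stopping the second when $r_j/r_{j_0}$ exceeds $2$. With probability at least $1-Ce^{-c\Lambda^2}$,
\[
\max_j\Big|\frac{r_j}{r_{j_0}}-1\Big|\le\frac14,\qquad\Big|\sum_j\frac{r_j}{r_{j_0}}\Im(\xi_jB_j)\Big|\le1,
\]
where $j$ runs over the window.

The Szeg\H o recursion is linear in $(z\varphi_j,\varphi_j^*)$. So the expressions inside these absolute values are trigonometric polynomials, of degree at most $m$ in $\theta$ and at most $1$ in $\vartheta$. By Bernstein's inequality for derivatives, their suprema are at most twice their maxima on a suitable grid of $O(m)$ points. After a union bound, the two estimates hold with constants $1/2$ and $2$ for all $(\theta,\vartheta)$ and all windows. Then \eqref{speed} gives $|\cX\theta|\le8/m$.
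\end{proof}

\subsection{The conditional law of the energy of one interval}
We now choose the endpoints of the intervals. On $\Omega$, each unit interval contains at most $L$ of the values $s(\lambda_i)$. Consider
\[
\E\Big[\one_\Omega\sum_i\frac1{\max(|s(\lambda_i)-s(a)|,d)}\Big].
\]
Its average, as $s(a)$ ranges over a unit interval, is $O_\prec(1)$. We can therefore move the endpoints $a$ so that
\begin{equation}\label{wegner}
\E\Big[\one_\Omega\sum_{i=1}^{n_I}\frac1{\max(\delta(u_i),d)}\Big]\prec M_I\qquad(I\in\cI).
\end{equation}

Let $\cF_I$ be generated by the unlabelled configuration outside $I$. In particular, $n_I$ is $\cF_I$-measurable. Put
\[
Y_I=b\big(H^\circ_{n_I}(u)-\E^\circ_{n_I}H^\circ_{n_I}\big),\qquad\Phi_n(\tau)=\E_n^\circ e^{i\tau b(H_n^\circ-\E_n^\circ H_n^\circ)}.
\]

\begin{proposition}\label{oneblock}
Fix $t\in\R$ and let $\tau=t/\sqrt N$. With constants depending on $t$,
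\[
\E\big|\E[e^{i\tau Y_I}\mid\cF_I]-\Phi_{n_I}(\tau)\big|\prec N^{-1/2}M_I^{1/3}.
\]
\end{proposition}

\begin{proof}
Write $n=n_I$. There is nothing to estimate when $n=0$. Given $\cF_I$, attach independent Dirichlet weights to the particles in $I$. By \eqref{split} and \eqref{block}, the conditional law of $(u,w)$ has density proportional to $e^{\Psi(u)}$ with respect to the circular model, where
\[
\Psi=-b\cR_I+2b\cS_I+(b-1)\sum_{\lambda_i\in I}\log T_I'(\lambda_i).
\]

\emph{The event $\mathcal B$ remains unlikely.} Fix an outside configuration compatible with $\Omega$. Let $\mathcal G$ be the set of $u$ such that $\delta_I\ge d$ and $|\nu(J)|\le2L$ for all $J\subset I$. By \eqref{An} and $|n-M_I|\le L$, we have $\PP_n^\circ(\mathcal G)\ge1/3$. By Lemma \ref{errors}, the oscillation of $\Psi$ on $\mathcal G$ is $O(\log^7N)$. Therefore
\begin{equation}\label{transfer}
\PP(\mathcal B\cap\Omega\cap\{\delta_I\ge d\})\le3e^{C\log^7N-\Lambda/2}\le N^{-100}.
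\end{equation}

\emph{The error term.} Let $\chi=\prod_i\chi_0(\delta(u_i)/d)$, where $\chi_0$ is smooth, takes values in $[0,1]$, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $\chi e^\Psi$ is a symmetric $C^1$ function on the torus. We claim that
\begin{equation}\label{steinerr}
\E\,\mathfrak e\prec M_I^{1/3},\qquad\text{where }\ \mathfrak e=|\cX\chi|+\chi|\cX\Psi|.
\end{equation}
On $\Omega\setminus\mathcal B$, Lemmas \ref{errors} and \ref{velocity} give
\[
\mathfrak e\le\frac{CL}m\sum_i\frac1{\max(\delta(u_i),d)},\qquad\frac1m\prec M_I^{-2/3}.
\]
So \eqref{wegner} gives the required bound for this part of the expectation.

Elsewhere $\mathfrak e$ vanishes unless $\delta_I\ge d$, and Lemma \ref{errors} with $L'=2N$ gives $\mathfrak e\le CN^7(1+S)$. Also $\E[S^2;\delta_I\ge d]\le N^5$. Indeed, by \eqref{toeplitz} it suffices to bound the second moment of the logarithm of the smallest gap, and this is $O(\log^2N)$ by the density bound in Proposition \ref{rig}. By \eqref{transfer} and the Cauchy--Schwarz inequality, this part of the expectation is $o(1)$. This proves \eqref{steinerr}.

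\emph{Integration by parts.} The $x_j$ are independent standard exponentials under $\PP_n^\circ$, so $\E_n^\circ[(S'-n')g]=\E_n^\circ[\cX g]$. We apply this to $g=\chi e^\Psi e^{i\tau S'}$, which is permitted by the first bound in Lemma \ref{velocity}. For $\phi(\tau)=\E[\chi e^{i\tau S'}\mid\cF_I]$ we get, for all real $\tau$,
\[
\big|-i(1-i\tau)\phi'(\tau)-n'\phi(\tau)\big|\le\E[\mathfrak e\mid\cF_I].
\]
Integrating the derivative of $(1-i\tau)^{n'}\phi(\tau)$ yields
\[
|\phi(\tau)-\phi(0)(1-i\tau)^{-n'}|\le|\tau|\,\E[\mathfrak e\mid\cF_I].
\]
Note that $(1-i\tau)^{-n'}=\E_n^\circ e^{i\tau S'}$. We remove $\chi$ by \eqref{near}. Under both laws we replace $S'+(n-1-n')$ by $S$, using Lemma \ref{velocity} and \eqref{transfer}. The result is
\begin{equation}\label{charS}
\E\big|\E[e^{i\tau S}\mid\cF_I]-\E_n^\circ e^{i\tau S}\big|\prec|\tau|M_I^{1/3}+N^{-3}.
\end{equation}

\emph{Removing the weights.} Under both laws, $W$ is independent of $u$ and has the same distribution. Write $w_i=y_i/\sum_jy_j$ with independent Gamma$(b)$ variables $y_i$. Since $w$ is independent of $\sum_jy_j$,
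\[
|\E_n^\circ e^{i\tau W}|\ge|\E y_1^{-ib\tau}|^n\ge e^{-C\tau^2n}\ge e^{-Ct^2}.
\]
By \eqref{toeplitz}, dividing \eqref{charS} by $\E_n^\circ e^{i\tau W}$ proves the proposition.
\end{proof}

\subsection{End of the proof}
For $I'\ne I$, both $Y_{I'}$ and $n_{I'}$ are $\cF_I$-measurable. We may therefore replace the factors $e^{i\tau Y_I}$ by $\Phi_{n_I}(\tau)$ one at a time. Proposition \ref{oneblock} and \eqref{masses} give
\[
\Big|\E\prod_Ie^{i\tau Y_I}-\E\prod_I\Phi_{n_I}(\tau)\Big|\prec N^{1/k-1/2},
\]
which tends to $0$ because $k>2$. Differentiating $\log Z_n^\circ$ in the complex variable $b$, we obtain for $|\tau|\le1/2$
\begin{gather*}
\log\Phi_n(\tau)=-\tfrac12\sigma_\beta^2\tau^2n+O(\tau^2+n|\tau|^3),\\
\E_n^\circ H_n^\circ=-n\log(bn)+n\psi(1+b)+O(1).
\end{gather*}
Since $\sum_In_I/N\to1$ in probability and $\#\cI=o(N)$, the variable $N^{-1/2}\sum_IY_I$ converges in distribution to the centered Gaussian law with variance $\sigma_\beta^2$.

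On admissible configurations, Lemma \ref{decomp}, \eqref{entleft} and the formula for $\E_n^\circ H_n^\circ$ give
\[
b(H_N+N^2\cE)=\sum_IY_I-bN\log N-Nbf'(b)+O_\prec(N^{1/k}).
\]
Adding \eqref{free2}, we find $-\log P_N^\beta=\sum_IY_I+NE_\beta(V)+O_\prec(N^{1/k})$. This proves Theorem \ref{CLT}. \qed

\section{Proof of Theorem \ref{AEP}}

Now $V$ is only continuous. Until Section \ref{s:inf} we assume that $\Ent(\mu)$ is finite, so that $\int\rho|\log\rho|<\infty$. Put $\widetilde H_N=H_N+N^2\cE+N\log N$. Then \eqref{free} is equivalent to
\begin{equation}\label{goal}
\lim_{N\to\infty}\frac1N\log\int e^{-b\widetilde H_N}d\bar\lambda=f(b).
\end{equation}

\subsection{The lower bound}
Let $Q$ be the quantile function of $\mu$. Almost everywhere $Q'=1/\rho\circ Q$. So $q=\log Q'$ belongs to $L^1(0,1)$ and has integral $\Ent(\mu)$.

Fix $M\ge2$ and let $K=\lfloor N/M\rfloor$. Let $\pi$ be $\PP_M^\circ$ conditioned on $\mathcal A_M$. It is rotation invariant, and its two-point function $\varrho$ is bounded by a constant depending on $M$. For $j=1,\dots,K$ put
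\[
Q_j(u)=Q\big((j-1+u)M/N\big).
\]
In the $j$th cell place $M$ particles at $Q_j(u_1),\dots,Q_j(u_M)$, with $u$ distributed according to $\pi$. In each of the fewer than $M$ remaining quantile cells of mass $1/N$, place one particle according to $N\mu$. Make the cells independent and label the particles at random.

By the Gibbs variational principle, $\log\int e^{-b\widetilde H_N}$ is at least the differential entropy of this trial law minus $b$ times its mean of $\widetilde H_N$. Changing variables in each cell and using Stirling's formula, we find that the entropy equals
\begin{equation}\label{trialent}
N\Ent(\mu)+K\big(\Ent(\pi)+O(\log M)\big)+o(N).
\end{equation}

The particles lie in $\supp\mu$, and $\nu$ has mean zero in each cell. Hence the mean interaction between different cells vanishes. The mean energy of a one-particle cell is bounded above by a constant. The mean energy of the $j$th cell is
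\[
-\iint\log|Q_j(u)-Q_j(v)|\,(\varrho(u,v)-M^2)\,du\,dv,\qquad\text{and}\quad\iint(\varrho-M^2)=-M .
\]
Write $Q_j(u)-Q_j(v)=(M/N)(u-v)a_j(u,v)$, and let $q_j$ be the average of $q$ over the $j$th cell. We claim that
\begin{equation}\label{leb}
\frac1K\sum_j\iint|\log a_j(u,v)-q_j|\,du\,dv\to0 .
\end{equation}

To see this, view $j$ as the cell containing a point $x\in(0,1)$. Then $q_j\to q(x)$ in $L^1$. Also $a_j(u,v)\to Q'(x)$ wherever $Q$ is differentiable and $u\ne v$. So the integrand tends to zero in measure. The positive part of $\log a_j-q_j$ is uniformly integrable, because $a_j(u,v)\le a_j(1,0)/|u-v|$ and the average of $a_j(1,0)$ over $j$ is bounded. By Jensen's inequality, $\log a_j(u,v)$ is at least the average of $q$ between the two corresponding points. So the integral of the negative part over $(u,v)$ is at most twice the average of $|q-q_j|$ over the cell. This proves \eqref{leb}.

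Next apply \eqref{block} and the bound on $\cR_I$ in Lemma \ref{errors}, with $M$ in place of $N$ and with Lebesgue measure on $I=[0,1]$ in place of $\mu$. Since $\E_\pi\log(1/\delta_I)\le C\log M$, we get
\[
-\iint\log|u-v|\,(\varrho-M^2)\,du\,dv=\E_\pi H_M^\circ-M\log2\pi+O(\log^3M).
\]
Thus the mean of $\widetilde H_N$ is at most
\[
N\Ent(\mu)+N\log(M/2\pi)+K\big(\E_\pi H_M^\circ+O(\log^3M)\big)+o(N).
\]
Finally, $\Ent(\pi)-b\E_\pi H_M^\circ=\log(Z_M^\circ\PP_M^\circ(\mathcal A_M))$. Together with \eqref{trialent} and \eqref{stirling}, this shows that the lower limit in \eqref{goal} is at least $f(b)-CM^{-1}\log^3M$. Let $M\to\infty$.

\subsection{The upper bound}
Dilate the line by $N$. For a window $(y,y+t]$, let $n=n(y,t)$ be the number of points $N\lambda_i$ in it. Let $m=\int_y^{y+t}\rho(y'/N)\,dy'$ and $D=n-m$. For every $\eta>0$,
\begin{equation}\label{douglas}
F_N+N\log N+N(1-\log\eta)=\int_0^\infty\!\!\int_\R\big(D^2-n\one_{t<\eta}\big)\,dy\,\frac{dt}{t^2}.
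\end{equation}
Indeed, $\int D^2dy$ is the energy of the dilated measure $\nu$ for the kernel $(t-|y-y'|)_+$. The identity then follows from $\int_r^T(t-r)t^{-2}dt=\log(T/r)-1+r/T$ and $\nu(\R)=0$.

There is a periodic version. Take $n_B$ points in a box $B$ of length $\ell$ and extend them periodically. Let $n^\circ$ count the resulting points in a window, and let $D^\circ=n^\circ-n_Bt/\ell$. Then
\begin{equation}\label{douglas2}
\mathcal J_B:=H^\circ_{n_B}+n_B\Big(\log\frac\ell{2\pi}+1-\log\eta\Big)=\int_0^\infty\!\!\int_B\big((D^\circ)^2-n^\circ\one_{t<\eta}\big)\,dy\,\frac{dt}{t^2},
\end{equation}
where $H^\circ_{n_B}$ is evaluated after rescaling $B$ to $[0,1]$. To check this, note that by Fourier series
\[
\int_0^\infty\Big(\sum_{j\in\mathbb Z}(t-|r+j\ell|)_+-\frac{t^2}\ell\Big)\frac{dt}{t^2}=-\log\Big|2\sin\frac{\pi r}\ell\Big| .
\]
This gives the off-diagonal terms, and letting $r\to0$ gives the diagonal ones.

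\emph{Step 1: small scales.} Let $\eta\le1$ and $e=2n\sqrt t+2m\one_{m>\sqrt t}$, so that $e\ge2m\one_{n\ge1}$. Define
\[
\cD=D^2+(e-n)\one_{t<\eta}.
\]
For integers $n\ge1$ we have $D^2-n+2m=(n-m-1)^2+n-1$ and $n\le n(n-1)+1$. Consequently
\begin{equation}\label{positive}
\cD\ge0,\qquad\text{and}\qquad\cD\ge(1-2m)\,n(n-1)\quad\text{for }t<\eta .
\end{equation}
If $m>\sqrt t$, then at least half of $m$ comes from the set where $\rho>1/(2\sqrt t)$. Hence
\begin{equation}\label{esmall}
\int_0^\eta\!\!\int e\,dy\,\frac{dt}{t^2}\le4N\sqrt\eta+4N\int\rho\log_+(4\eta\rho^2)\,dx=N\,o_\eta(1).
\end{equation}
Here $o_\eta(1)$ denotes a quantity that depends only on $\eta$, $V$, $\beta$ and tends to $0$ as $\eta\to0$.

Taking $\eta=1$ shows that $F_N+N\log N\ge-CN$. So $\int e^{-b\widetilde H_N/2}d\bar\lambda\le e^{CN}$. In proving the upper bound we may therefore restrict the integral to $\widetilde H_N\le C_1N$, with $C_1$ large. On this set $\sum_i\zeta(\lambda_i)\le C$, so all particles lie in a fixed bounded interval. Moreover, with $a(t)=t^{-2}\int D^2dy$,
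\begin{equation}\label{apriori}
\iint\cD\,dy\,\frac{dt}{t^2}\le CN(1-\log\eta),\qquad\int_0^\infty\min(t,1)\,a(t)\,dt\le C_\eta N .
\end{equation}

\emph{Step 2: choice of boxes.} Fix a small $\eta$ and let $R\ge\eta^{-1/2}$. Cut the dilated line into boxes of length $\ell\in[R,R^2]$. Let $n_B,m_B,D_B$ be the values of $n,m,D$ on a box $B$. Let $m_\pm(t),D_\pm(t)$ be the values of $m,D$ on its last and first subintervals of length $t$. Put
\[
\Xi=\sum_B\Big(D_B^2+\sum_\pm\int_0^\ell\big(D_\pm(t)^2+R^{-1}m_\pm(t)\big)\frac{dt}t\Big).
\]
The average of $\Xi$ over translations of the grid is
\[
\ell a(\ell)+\frac2\ell\int_0^\ell ta(t)\,dt+\frac{2N}R .
\]
Average also over $\ell$ with respect to $d\ell/(\ell\log R)$. By \eqref{apriori}, the result is at most $C_\eta N/\log R$. By Markov's inequality and Fubini's theorem, there is one grid such that the configurations with
\begin{equation}\label{Xi}
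\Xi\le2C_\eta N/\log R
\end{equation}
carry at least half of the restricted integral. We fix this grid. We keep only the $O(N/\ell)$ boxes that meet the dilation of a fixed interval containing the particles and $\supp\mu$.

\emph{Step 3: comparison with the circle.} Call a box $B$ \emph{good} if
\[
m_B/\ell\le\eta^{-1/2}\qquad\text{and}\qquad\int_B|\rho(y/N)-m_B/\ell|\,dy\le1/R,
\]
and \emph{bad} otherwise. Put $\epsilon=4\sqrt\eta$. For a good box we estimate $(1-\epsilon)$ times the integrand of \eqref{douglas2} on three types of windows.

If the window lies in $B$ and $t<\eta$, then $m\le2\sqrt\eta$. By \eqref{positive} we get the bound $\cD+(n_Bt/\ell)^2$. The extra term integrates to at most $\eta n_B^2/\ell\le2\sqrt\eta\,m_B+2D_B^2$.

If the window lies in $B$ and $t\ge\eta$, then $|D^\circ-D|\le R^{-1}+t|D_B|/\ell$. We get the bound $\cD+\epsilon^{-1}(D^\circ-D)^2$. The extra term integrates to at most $C_\eta(\ell R^{-2}+D_B^2)$.

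For the remaining windows, translate $B$ to $(0,\ell]$ and write $D^\circ=g(y+t)-g(y)$. Here $g$ is $\ell$-periodic, and for $0\le y\le\ell$
\[
g(y)=D_-(y)+\big(m_-(y)-ym_B/\ell\big)-yD_B/\ell .
\]
The square of the middle term is at most $R^{-1}(m_-(y)+ym_B/\ell)$. The same holds when we measure from the right endpoint. The integral of $(D^\circ)^2$ over windows with $0<y<\ell<y+t$ is at most
\[
4\int_0^\ell g(y)^2\Big(\frac1y+\frac1{\ell-y}\Big)dy .
\]
This is bounded by a constant times the sum of $m_B/R$ and the $B$th term of $\Xi$.

Sum over the good boxes, and use $\cD\ge0$ on all other windows. By \eqref{Xi},
\[
(1-\epsilon)\sum_{B\text{ good}}\mathcal J_B\le\iint\cD\,dy\,\frac{dt}{t^2}+2\sqrt\eta\,N+\frac{C_\eta N}{\log R}.
\]
By \eqref{apriori}, removing the factor $1-\epsilon$ costs $N(o_\eta(1)+C_\eta/\log R)$. Then \eqref{douglas} and \eqref{esmall} give
\begin{equation}\label{lowerH}
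\widetilde H_N\ge\sum_{B\text{ good}}\Big(H^\circ_{n_B}+n_B\log\frac\ell{2\pi}\Big)-(1-\log\eta)\sum_{B\text{ bad}}n_B-N\Big(o_\eta(1)+\frac{C_\eta}{\log R}\Big).
\end{equation}

\emph{Step 4: integration.} There are at most $\exp(CN\log R/R)$ possible vectors $(n_B)$. For each of them, let $\rho_N$ be the probability density equal to $n_B/\ell$ on $B/N$. Let $\Sigma_N$ be the union of the sets $B/N$ over the bad boxes.

Insert \eqref{lowerH} and integrate box by box. Use \eqref{stirling} in good boxes, and the bound $\ell^n/n!\le\exp(n-n\log(n/\ell))$ in bad ones. The errors $O(\log(n_B+2))$ sum to $O(N\log R/R)$ by concavity. We find that $N^{-1}$ times the logarithm of the restricted integral is at most
\begin{multline}\label{last}
c(b)-1+\max\Big\{(b-1)\int\rho_N\log\rho_N+C\int_{\Sigma_N}\rho_N\big(|\log\rho_N|+1-\log\eta\big)\Big\}\\+o_\eta(1)+\frac{C_\eta}{\log R}+o(1).
\end{multline}
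The maximum is over the vectors $(n_B)$ compatible with \eqref{Xi}.

Let $R\to\infty$ sufficiently slowly as $N\to\infty$, and let $\bar\rho_N$ be the average of $\rho$ over the boxes $B/N$. Then $\bar\rho_N\to\rho$ in $L^1$. By Jensen's inequality, $\bar\rho_N\log_+\bar\rho_N$ is uniformly integrable. By \eqref{Xi},
\[
\|\rho_N-\bar\rho_N\|_2^2=\frac1{\ell N}\sum_BD_B^2\to0 .
\]
It follows that $\rho_N\to\rho$ and $\rho_N\log\rho_N\to\rho\log\rho$ in $L^1$.

The sets $B/N$ that violate the second condition for a good box have total length at most $R^3\|\rho-\bar\rho_N\|_1$. This tends to zero if $R$ grows slowly enough. So $\Sigma_N$ lies in $\{\rho>\eta^{-1/2}/2\}$ up to a set whose measure tends to zero. The upper limit of the second integral in \eqref{last} is therefore at most
\[
C\int_{\rho>\eta^{-1/2}/2}\rho\,(1+\log\rho)\,dx=o_\eta(1).
\]
Letting $\eta\to0$ completes the proof of \eqref{goal}.

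\subsection{Almost sure convergence}\label{s:inf}
Suppose first that $\Ent(\mu)$ is finite. The limit \eqref{goal} holds for every $b>0$, and $f$ is differentiable. By the exponential Chebyshev inequality, for every $\varepsilon>0$ there is $c>0$ such that
\[
\PP\big(|\widetilde H_N/N+f'(b)|>\varepsilon\big)\le e^{-cN}
\]
for large $N$. Since $NX_N=b\widetilde H_N+\log\int e^{-b\widetilde H_N}d\bar\lambda$, this proves Corollary \ref{typical}. The Borel--Cantelli lemma gives $X_N\to f(b)-bf'(b)=E_\beta(V)$ almost surely.

Now suppose $\Ent(\mu)=-\infty$. Let $\mu_N=N^{-1}\sum_i\delta_{\lambda_i}$. By the large deviation principle for $\mu_N$ (\cite{BAG}; see \cite[Chapter 2]{Se} for general $V$), we have $\log Z_N=O(N^2)$, and $\PP(\mu_N\notin\mathcal U)\le e^{-cN^2}$ for each weak neighborhood $\mathcal U$ of $\mu$. By \eqref{growth},
\[
H_N\ge\varepsilon_0N\sum_i\log(1+\lambda_i^2)-CN^2 .
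\]
So for a large constant $C_2$, we have $\sum_i\log(1+\lambda_i^2)\le C_2N$ except with probability $e^{-N^2}$. On this event, Lebesgue measure is at most $(\pi e^{C_2})^N\kappa^{\otimes N}$, where $\kappa$ is the standard Cauchy law.

Relative entropy with respect to $\kappa$ is lower semicontinuous and is infinite at $\mu$. By Sanov's theorem, for every $K'$ there is a closed neighborhood $\mathcal U$ of $\mu$ with $\kappa^{\otimes N}(\mu_N\in\mathcal U)\le e^{-K'N}$ for large $N$. On the event $X_N>-K$ the density is at most $e^{KN}$. Hence
\[
\PP(X_N>-K)\le e^{-cN^2}+e^{-N^2}+\big(\pi e^{C_2+K-K'}\big)^N .
\]
This is summable when $K'$ is large. As $K$ is arbitrary, $X_N\to-\infty$ almost surely, and Theorem \ref{AEP} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AR} Y. Ameur, J. L. Romero, \emph{The planar low temperature Coulomb gas: separation and equidistribution}, arXiv:2010.10179.
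\bibitem{BLS} F. Bekerman, T. Lebl\'e, S. Serfaty, \emph{CLT for fluctuations of $\beta$-ensembles with general potential}, Electron. J. Probab. 23 (2018).
\bibitem{BAG} G. Ben Arous, A. Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields 108 (1997).
\bibitem{Bl} H.-P. Blatt, \emph{On the distribution of simple zeros of polynomials}, J. Approx. Theory 69 (1992).
\bibitem{BG1} G. Borot, A. Guionnet, \emph{Asymptotic expansion of beta matrix models in the one-cut regime}, arXiv:1107.1167.
\bibitem{BG2} G. Borot, A. Guionnet, \emph{Asymptotic expansion of beta matrix models in the multi-cut regime}, arXiv:1303.1045.
\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).
\bibitem{BMSS} A. Bufetov, S. Mkrtchyan, M. Shcherbina, A. Soshnikov, \emph{Entropy and the Shannon-McMillan-Breiman theorem for beta random matrix ensembles}, arXiv:1301.0342.
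\bibitem{CMN} R. Chhaibi, T. Madaule, J. Najnudel, \emph{On the maximum of the C$\beta$E field}, Duke Math. J. 167 (2018); arXiv:1607.00243.
\bibitem{DHR} M. Dal Borgo, E. Hovhannisyan, A. Rouault, \emph{Asymptotic properties of the density of particles in $\beta$-ensembles}, arXiv:1707.07571.
\bibitem{DKM} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, \emph{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory 95 (1998).
\bibitem{KN} R. Killip, I. Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004); arXiv:math/0410034.
\bibitem{KS} R. Killip, M. Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. 146 (2009).
\bibitem{LLW} G. Lambert, M. Ledoux, C. Webb, \emph{Quantitative normal approximation of linear statistics of $\beta$-ensembles}, Ann. Probab. 47 (2019).
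\bibitem{Le} T. Lebl\'e, \emph{Logarithmic, Coulomb and Riesz energy of point processes}, J. Stat. Phys. 162 (2016).
\bibitem{LS} T. Lebl\'e, S. Serfaty, \emph{Large deviation principle for empirical fields of Log and Riesz gases}, Invent. Math. 210 (2017), 645--757.
\bibitem{Po} I. Popescu, \emph{Talagrand inequality for the semicircular law and energy of the eigenvalues of beta ensembles}, Math. Res. Lett. 14 (2007).
\bibitem{ST} E. B. Saff, V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Se} S. Serfaty, \emph{Coulomb Gases and Ginzburg--Landau Vortices}, European Mathematical Society, 2015.
\bibitem{Sh} M. Shcherbina, \emph{Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime}, J. Stat. Phys. 151 (2013).
\bibitem{To} V. Totik, \emph{Distribution of simple zeros of polynomials}, Acta Math. 170 (1993).
\end{thebibliography}

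\end{document}
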